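# Statistical ensembles under exact and non-commuting conservation laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** A system known only through a few expectation values is usually described by a maximum-entropy ensemble. Boes, Wilming, Eisert and Gallego justified this by showing that the partially known system and the ensemble admit the same thermodynamic transitions. Their theorem concerns commuting charges conserved on average, and it fails under exact conservation. We first extend it to arbitrary charges and arbitrary linear constraints. Our main result is that, given a finite catalyst, the equivalence also holds under exact conservation of energy and of non-commuting charges such as angular momentum. One unitary and one catalyst serve for all microstates of system and environment compatible with the known values, and the catalyst is returned exactly for each of them. The reachable states are characterized by one free-entropy inequality and one symmetry condition. For a fully known initial state, this establishes the sufficiency part of the catalytic second law for non-Abelian charges.

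---

Statistical mechanics replaces a system whose microstate is unknown by the state of largest entropy consistent with the data. This step has been defended as a rule of inference [1] and as a consequence of typicality [2]. Boes, Wilming, Eisert and Gallego [3] gave an operational argument. They asked which final states a single protocol can reach from *all* microstates with a given mean energy, using an environment that is also known only through mean energies. These turn out to be exactly the states reachable from the canonical ensemble.

Their argument has two limits. The conserved quantities must commute, which excludes the components of angular momentum. And they are conserved only on average, whereas the dynamics of an isolated compound conserves them exactly. Ref. [3] shows that the equivalence is false under exact conservation.

For a known initial state, exact energy conservation can be reconciled with the usual second law by a catalyst, an auxiliary system whose marginal state is unchanged at the end [4–6]. The standard catalysts are tailored to the initial state, and typically contain copies of it [7]. They cannot be used when that state is unknown. A catalyst that is returned for *every* input, on the other hand, gives no thermodynamic advantage [8].

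In this work we treat the case in between. We construct a catalyst that is returned exactly on the whole set of states with given expectation values. With it, the partially known system can do precisely what its maximum-entropy ensemble can do, whether or not the charges commute.

## I. Motivating example

Take a qutrit with $H=\mathrm{diag}(0,1,2)$ and mean energy $1$. Its canonical ensemble is $\mathbb 1/3$. The compatible microstates include $|1\rangle$, the equal superpositions of $|0\rangle$ and $|2\rangle$, and their mixtures. Let the environment have inverse temperature $\beta>\ln3$, and write $\gamma=e^{-\beta H}/Z$.

An exactly energy-conserving interaction with a thermal environment cannot increase $\|\gamma^{-1/2}\rho\gamma^{-1/2}\|$. This number is $Ze^{\beta}$ for $|1\rangle$ and $Ze^{2\beta}/3$ for $\mathbb 1/3$. So the qutrit cannot even be brought to its own ensemble. The quantity is multiplicative, so a catalyst that ends up uncorrelated does not help.

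If the catalyst may become correlated with the qutrit, Ref. [4] supplies a catalyst for each microstate separately. Using it requires the very information that is missing. Theorem 4 below supplies a single device. It brings every qutrit of mean energy $1$ as close to $\mathbb 1/3$ as desired, and its own state afterwards is exactly what it was before.

## II. Setting and results

### A. Macrostates and their operations

All systems are finite-dimensional. A system $X$ carries Hermitian charges $Q_X^1,\dots,Q_X^n$, which add over subsystems. For a fixed $\beta\in\mathbb R^n$ we write
$$K_X=\sum_j\beta_jQ^j_X,\qquad \gamma_X=e^{-K_X}/\operatorname{tr}e^{-K_X}.$$

A *macrostate* of $S$ is a non-empty set $\mathcal M=\{\rho:\operatorname{tr}\rho A_i=a_i\text{ for all }i\}$ of density matrices. The observables $A_i$ need not commute and need not be charges. We write $\mathcal A$ for the real span of $\mathbb 1$ and the $A_i$. The *ensemble* of $\mathcal M$ is the unique minimizer
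$$\gamma_{\mathcal M}=\operatorname*{arg\,min}_{\rho\in\mathcal M}D(\rho\|\gamma_S),$$
where $D$ is the relative entropy. Up to a constant, $D(\rho\|\gamma_S)$ is the free entropy $\operatorname{tr}\rho K_S-S(\rho)$. Hence $\gamma_{\mathcal M}$ is the maximum-entropy state of $\mathcal M$ whenever the mean charges are among the data. If they are the only data, it is the generalized Gibbs ensemble.

We model the environment as in Ref. [3]. It consists of finitely many uncorrelated systems $E_i$ of our choice. A microstate $\rho_E=\bigotimes_i\rho_{E_i}$ is *compatible* if each $\rho_{E_i}$ has the same mean charges as $\gamma_{E_i}$. Nothing else is known about it.

**Definition 1 (Conservation on average).** We write $\mathcal M\xrightarrow{\rm mac}\rho_f$ if for every $\epsilon>0$ there are an environment and a unitary on $SE$ with the following property. For all $\rho\in\mathcal M$ and all compatible $\rho_E$, the final state of $S$ is within $\epsilon$ of $\rho_f$ in trace norm, and each mean total charge changes by at most $\epsilon$.

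**Definition 2 (Exact conservation with a catalyst).** We write $\mathcal M\xrightarrow{\rm cat\text{-}mac}\rho_f$ if for every $\epsilon>0$ there are an environment, a system $C$ in a state $c_C$, and a unitary $U$ with
$$[U,\,Q^j_S+Q^j_E+Q^j_C]=0\quad\text{for all }j,$$
such that $\omega=U(\rho\otimes\rho_E\otimes c_C)U^\dagger$ satisfies
$$\|\omega_S-\rho_f\|_1\le\epsilon,\qquad \omega_C=c_C$$
for all $\rho\in\mathcal M$ and all compatible $\rho_E$.

No error is allowed on the catalyst. It can therefore be reused indefinitely on independent systems, each in a different unknown microstate.

### B. Microstate operations and main results

The microstate relations $\rho\xrightarrow{\rm mic}\rho_f$ and $\rho\xrightarrow{\rm cat\text{-}mic}\rho_f$ are defined in the same way, except that the conditions are imposed only for the single state $\rho$ and for $\rho_E=\gamma_E$.

**Theorem 3 (Equivalence under conservation on average).** Let the charges be arbitrary Hermitian operators, let $\beta\neq0$, and let $\mathcal M$ be any macrostate. Then
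$$\mathcal M\xrightarrow{\rm mac}\rho_f\iff\gamma_{\mathcal M}\xrightarrow{\rm mic}\rho_f\iff D(\rho_f\|\gamma_S)\le D(\gamma_{\mathcal M}\|\gamma_S).$$

The theorem of Ref. [3] is the case in which the charges commute, the $A_i$ are the charges, and every $\beta_j$ is non-zero.

Exact conservation of two charges implies that of their commutator. For Definition 2 we therefore assume that on every system the charges represent one fixed Lie algebra,
$$\mathbb R^k\oplus\mathfrak{su}(n_1)\oplus\dots\oplus\mathfrak{su}(n_r),\qquad k\ge1,\ r\ge0.\tag{1}$$
The $k$ Abelian charges may have arbitrary real spectra. At least one of them, say the energy, has $\beta_j\ne0$. This covers all families of commuting charges, and also angular momentum and flavour. Let $G_S$ be the closed group of unitaries on $S$ generated by those combinations of the charges that commute with $K_S$. It consists of the symmetries that the environment does not break.

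**Theorem 4 (Equivalence under exact conservation).** Assume (1), and let $\mathcal A$ be invariant under conjugation by $G_S$. The following are equivalent:

1. $\mathcal M\xrightarrow{\rm cat\text{-}mac}\rho_f$.
2. $\gamma_{\mathcal M}\xrightarrow{\rm cat\text{-}mic}\rho_f$.
3. $D(\rho_f\|\gamma_S)\le D(\gamma_{\mathcal M}\|\gamma_S)$, and every element of $G_S$ that fixes $\gamma_{\mathcal M}$ also fixes $\rho_f$.

If the $\mathfrak{su}(n_i)$ are replaced by arbitrary compact simple Lie algebras, the same holds with the environment in statement 1 supplied in its Gibbs state.

The hypothesis on $\mathcal A$ is automatic when the data are the mean charges. It is also automatic when $\mathcal M$ is a single state. The proofs are given in Appendices A–C.

## III. Discussion

### A. The second law and work extraction

Suppose that energy is the only charge, that $\beta>0$, and that only the mean energy $e$ is known. Theorem 4 says that $\rho_f$ is reachable if and only if it commutes with $H$ and its free energy is at most that of the canonical ensemble of energy $e$.

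The theorem also determines the extractable work. Add a two-level battery with energy gap $w$ and no other charges, known to be in its ground state. The compound is again in a macrostate with invariant $\mathcal A$. If $Q^1$ is the energy, the target $\gamma_S\otimes|1\rangle\langle1|$ is reachable if and only if $\beta_1w\le D(\gamma_{\mathcal M}\|\gamma_S)$. Thus the full free energy of the ensemble can be drawn from one unknown system, with arbitrarily small failure probability and under exact conservation laws.

### B. Comparison with existing work

Refs. [9–11] single out the generalized Gibbs state of non-commuting charges by microcanonical and passivity arguments. Refs. [10, 12] derive the second law under conservation on average for a known initial state and a Gibbs bath. Theorem 3 requires neither piece of knowledge.

Under exact energy conservation, Müller [4] characterized catalytic transitions between known incoherent states. Shiraishi and Takagi [5] included coherence. Lai and Zhang [6] completed the characterization for energy and proved that the symmetry condition is necessary for every connected compact group. They list non-Abelian sufficiency as an open problem. The case $\mathcal M=\{\rho\}$ of Theorem 4 settles it for conversion to arbitrary precision. For a general macrostate, Theorem 4 is to our knowledge new even when energy is the only charge.

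Other treatments of unknown inputs concern work extraction without a catalyst [13], or many identical copies with commuting charges [14]. Reference frames that emulate non-conserving unitaries are well known [15–17]. Their state changes during use, in a way that depends on the input. The main step of our proof is to cancel this change exactly.

### C. Where the equivalence breaks

Section I shows that the catalyst, and its final correlation with the system, cannot be dispensed with.

Nor can the hypothesis on $\mathcal A$ be dropped. Take a qubit with $H=\sigma_z$, known to satisfy $\langle\sigma_x+\sigma_z\rangle=0$. Its ensemble is proportional to $e^{-\beta\sigma_z-\lambda(\sigma_x+\sigma_z)}$ with $\lambda\neq0$, and does not commute with $H$. But $\mathcal M$ contains $\mathbb 1/2$, so by Lemma 11 only stationary states are reachable from $\mathcal M$.

Finally, exact return of the catalyst presupposes that the stated expectation values are exact. By Ref. [8], some restriction of this kind is unavoidable.

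## IV. Conclusion

Maximum-entropy ensembles describe what can be done with a partially known system even when conservation laws are exact and charges do not commute. The only extra ingredient is a finite device that runs in a cycle. Our catalysts are large, and we have not optimized their size. We also leave open whether a partially known environment suffices for Lie algebras other than (1).

## Appendix A: Exact operations with a partially known environment

We assume (1) throughout this appendix. A channel is *free* if it is realized by attaching an environment, applying a unitary that commutes with all total charges, and discarding subsystems, and if it is the same channel for every compatible $\rho_E$. Free channels can be composed. They can also be controlled on a classical register that is *neutral*, meaning that it carries no charge.

They can be mixed as well, by an idea from Ref. [3]. A qubit whose excited state has Abelian charge vector $q\neq0$ is excited with probability $1/(1+e^{\beta\cdot q})$ in every compatible microstate. Using such qubits as controls and then discarding them realizes any finite probability distribution.

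To work with compact groups, fix a finitely generated subgroup $\Gamma\ne0$ of $\mathbb R^k$ that contains the Abelian charge vectors of the systems under consideration. The control qubits are exempt from this. The systems are then representations of the connected compact group
$$\hat G=\mathrm{Hom}(\Gamma,U(1))\times\textstyle\prod_iSU(n_i).$$
Since $\mathbb R^k$ has dense image in the first factor, a unitary conserves the charges if and only if it commutes with $\hat G$. The operators $K_X$ represent one generator $K$ of $\hat G$. Let $G$ be its centralizer. Then $G$ fixes all Gibbs states, contains $e^{itK}$, and acts on $S$ as $G_S$. Group integrals use normalized Haar measure.

### 1. Symmetries broken by the environment

**Lemma 5.** Let $B$ be a $G$-invariant subspace of a representation of $\hat G$, and let $\gamma_B\propto e^{-K}|_B$. If $U$ is a $G$-invariant unitary on $XB$, then $\operatorname{tr}_BU(\cdot\otimes\gamma_B)U^\dagger$ is a limit of free, $G$-covariant, Gibbs-preserving channels.

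*Proof.* Call $\mathbb C\oplus V$ *elementary* if $\mathbb C$ is neutral, $V$ has Abelian charge $q\in\Gamma\setminus\{0\}$, and $V$ is either one-dimensional or the defining representation of one $SU(n_i)$. A random sign on $V$ removes the coherence between the summands. The mean Abelian charges fix the weight of $V$, and the remaining mean charges fix the traceless part of the state on $V$. So elementary systems are available exactly in their Gibbs states.

First suppose that $B$ is absent, and write $U=e^{iA}$ with $A$ $G$-invariant. We use repeated weak collisions [17]. Let $R$ be a product of elementary systems involving every $SU(n_i)$, so that the stabilizer of $\gamma_R$ in $\hat G$ is $G$. Put
$$\tilde A=\frac{\int_{\hat G}g(A\otimes\gamma_R^{\otimes\ell})g^\dagger\,dg}{\int_{\hat G}(\operatorname{tr}\gamma_R\,g\gamma_Rg^\dagger)^\ell\,dg}.$$
Apply the conserving unitary $e^{i\tilde A/m}$ a total of $m$ times, each time with a fresh $\gamma_R^{\otimes\ell}$. As $m\to\infty$, this converges to conjugation by $e^{iA_\ell}$. Here $A_\ell=\int p_\ell(g)\,gAg^\dagger dg$, with probability density $p_\ell(g)\propto(\operatorname{tr}\gamma_R\,g\gamma_Rg^\dagger)^\ell$. By Cauchy–Schwarz, $p_\ell$ concentrates on $G$ as $\ell\to\infty$. Hence $A_\ell\to A$.

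For general $B$, consider the representations $Y$ for which $\mathbb C\oplus Y$ embeds in a product of elementary systems. This class is closed under sums, tensor products and subrepresentations. It contains all representations, because every irreducible representation of $SU(n_i)$ occurs in a tensor power of the defining one. So $B$ embeds in such a product $\tilde B$.

Take many thermal copies of $\tilde B$. Apply $U$ to $X$ and the first copy that lies in $B$, and act trivially if there is none. This is a $G$-invariant unitary, so the previous case applies to it. Conditioned on lying in $B$, a copy is in the state $\gamma_B$. The probability that no copy lies in $B$ tends to zero. ∎

This is the only place where the factors in (1) need to be $\mathfrak{su}(n_i)$. If the environment is supplied in its Gibbs state, every system may be treated as elementary. This gives the last sentence of Theorem 4.

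### 2. Channels close to thermalization

The next lemma is a thermal and covariant analogue of Watrous' theorem on channels near the depolarizing one [18].

**Lemma 6.** Let $\mathcal L$ be the real space of $G$-covariant, Hermiticity-preserving maps $\Delta$ from $X$ to $Y$ with $\operatorname{tr}\Delta(\cdot)=0$ and $\Delta(\gamma_X)=0$. Then $\operatorname{tr}(\cdot)\gamma_Y+\Delta$ is free for all sufficiently small $\Delta\in\mathcal L$. In particular, every Gibbs state can be prepared exactly.

*Proof.* By passing to the map $\gamma_X\otimes\Delta(\operatorname{tr}_Y\cdot)$ on $XY$, we may assume $X=Y$. Write $\gamma=\gamma_X$ and $\mathcal T=\operatorname{tr}(\cdot)\gamma$. Let $\mathcal F\subset\mathcal T+\mathcal L$ be the convex set of free, covariant, Gibbs-preserving channels. Lemma 5, applied to a swap, gives $\mathcal T\in\overline{\mathcal F}$.

A convex set has the same interior as its closure. By the supporting hyperplane theorem, it therefore suffices to show that $\overline{\mathcal F}$ has tangent directions $\pm\Delta$ at $\mathcal T$ for a spanning set of $\Delta\in\mathcal L$.

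The space $\mathcal L$ is spanned by the $G$-averages of maps $\rho\mapsto\operatorname{tr}(A\rho)B$, where $A,B$ are Hermitian and $\operatorname{tr}A\gamma=\operatorname{tr}B=0$. Each such $B$ is a sum of terms of the following two types.

*Case $B=-i[B',\gamma]$.* Evolve $\rho\otimes\gamma$ for a time $\pm t$ under $\int_Gg(A\otimes B')g^\dagger dg$, and output the second system. By Lemma 5 this channel lies in $\overline{\mathcal F}$. Its first-order term is the required direction.

*Case $[B,\gamma]=0$.* Since $e^{itK}\in G$, we may assume $[A,\gamma]=0$ as well. By linearity we may take $A=P-p$ and $B=(P'-p')\gamma$. Here $P,P'$ are projectors commuting with $\gamma$, $p=\operatorname{tr}P\gamma$ and $p'=\operatorname{tr}P'\gamma$.

On $X^{\otimes4}$ let $w$ act as $\mathrm{SWAP}_{12}\mathrm{SWAP}_{34}$ on the range of
$$P\otimes P^\perp\otimes P'^\perp\otimes P'+P^\perp\otimes P\otimes P'\otimes P'^\perp,$$
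and as the identity elsewhere. It is a Hermitian unitary that commutes with $K$. Acting on $\rho\otimes\gamma^{\otimes3}$, it changes the third marginal by
$$\big[(1-p)\operatorname{tr}P\rho-p\operatorname{tr}P^\perp\rho\big](P'-p')\gamma=\operatorname{tr}(A\rho)B.$$

It remains to average over $w_g=gwg^\dagger$. Diagonalizing the covariance of this orbit gives $\int_Gw_g\otimes w_g\,dg=\sum_{a=1}^mO_a\otimes O_a$, where $G$ acts on the Hermitian operators $O_a$ by real orthogonal matrices. Take an ancilla with an invariant vector $|0\rangle$ and with vectors $|a\rangle$ that transform by the same matrices. It embeds in $\mathbb C\oplus\mathrm{End}(X^{\otimes4})$, and $K$ vanishes on it. Its Gibbs state is thus maximally mixed.

The Hamiltonian $\sum_aO_a\otimes(|0\rangle\langle a|+|a\rangle\langle0|)$ is $G$-invariant. To second order in the time $t$, it changes a state $\omega$ of $X^{\otimes4}$ by
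$$-\frac{t^2}{m+1}\sum_a[O_a,[O_a,\omega]]=\frac{2t^2}{m+1}\int_G(w_g\omega w_g-\omega)\,dg.$$
Outputting the third system gives the required direction. Replacing $P$ by $P^\perp$ reverses its sign. ∎

### 3. Covariant channels paid for with biased bits

Write $\mathrm{Ch}(\Phi)=\sum_{ij}|i\rangle\langle j|\otimes\Phi(|i\rangle\langle j|)$ for the Choi matrix.

**Lemma 7.** Let $b\ne\mathbb 1/2$ be a state of a neutral qubit. There is a constant $C_b$ with the following property. If $\Phi:X\to Y$ is a $G$-covariant channel with $\mathrm{Ch}(\Phi)\ge\lambda\mathbb 1>0$, then $\Phi=\Psi(\cdot\otimes b^{\otimes m})$ exactly, for a free $\Psi$ and some
$$m\le C_b\big(1+\|K_Y\|+\log(d_Xd_Y/\lambda)\big).$$

*Proof.* Let $\mathcal C_m$ be the convex set of $G$-covariant channels of this form. We first show that it approximates every covariant channel to diamond distance $O(\delta)$, with $m=O(1+\|K_Y\|+\log d_Y+\log\delta^{-1})$.

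The maximally entangled vector $\Omega\in Y\otimes Y^*$ is $\hat G$-invariant. Its Gibbs weight is at least $p=e^{-2\|K_Y\|}/d_Y^2$. Among $M=\lceil p^{-1}\log\delta^{-1}\rceil$ thermal copies of $YY^*$, at least one is in the state $\Omega$, except with probability $\delta$. Write the position of the first such copy into $\lceil\log_2M\rceil$ clean neutral bits. Controlled on these bits, swap that copy to the front. Both steps conserve the charges.

The clean bits come from compression. By Hoeffding's inequality there is $\kappa>0$, depending only on $b$, such that a unitary on $b^{\otimes m}$ yields $\lfloor\kappa m\rfloor$ clean bits except with probability $e^{-\kappa m}$.

The canonical purification of the Choi matrix of a covariant channel is a $G$-equivariant Stinespring isometry $X\to XYY^*$. The map $x\mapsto x\otimes\Omega$ is another equivariant isometry, so the two differ by a $G$-invariant unitary. Lemma 5 approximates this unitary arbitrarily well. This proves the approximation claim.

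Now choose the accuracy to be $\lambda/(2d_X)$. The Choi matrices are then approximated to within $\lambda/2$ in Hilbert–Schmidt norm. Suppose $\Phi\notin\mathcal C_m$. Then there is a unit direction $\Xi$, within the affine space of covariant trace-preserving maps, with $\langle\Xi,\Phi'-\Phi\rangle\le0$ for all $\Phi'\in\mathcal C_m$. But $\Phi+\lambda\Xi$ is a covariant channel, and its distance from $\mathcal C_m$ is at least $\lambda$. This is a contradiction. ∎

## Appendix B: Proof of Theorem 3

Write $D_{\mathcal M}=D(\gamma_{\mathcal M}\|\gamma_S)$. Every $\rho\in\mathcal M$ is supported in the support of $\gamma_{\mathcal M}$. Otherwise $D(\cdot\|\gamma_S)$ would have slope $-\infty$ at $\gamma_{\mathcal M}$ in the direction of $\rho$. Thus $\gamma_{\mathcal M}+t(\rho-\gamma_{\mathcal M})\in\mathcal M$ for small $t$ of either sign. Stationarity at $t=0$ gives the familiar identity
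$$\operatorname{tr}\rho(\log\gamma_{\mathcal M}-\log\gamma_S)=D_{\mathcal M}\qquad\text{for all }\rho\in\mathcal M,\tag{B1}$$
where the logarithm is taken on the support.

**Lemma 8.** Let $\rho_f>0$ with $D(\rho_f\|\gamma_S)<D_{\mathcal M}$, and let $\epsilon>0$. There are a system $E$ and a finite mixture of unitaries $\mathcal U$ on $SE$ such that, for all $\rho\in\mathcal M$, the state $\mathcal U(\rho\otimes\gamma_E)$ has $S$-marginal within $\epsilon$ of $\rho_f$ and exactly the initial mean charges. Moreover:

(a) In the setting of Theorem 3, the charges of $E$ can be chosen to commute.

(b) Under (1), $E$ and $\Gamma$ can be chosen so that the means of all generators of $\hat G$ are conserved.

*Proof. Step 1: a chain of swaps*, as in Refs. [12, 19]. Let $\tau_0$ be a full-rank state that equals $(1-\delta)\gamma_{\mathcal M}$ on the support of $\gamma_{\mathcal M}$ and is a multiple of the identity on its complement. If $\gamma_{\mathcal M}>0$, take $\delta=0$. Let $\tau_0,\dots,\tau_M=\rho_f$ be equally spaced on a line segment.

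Choose a vector $\mathbf e$ with $\beta\cdot\mathbf e=1$, supported on the Abelian charges in case (b). Give $E_i$ the charges $-\mathbf e^j\log\tau_i$, so that its Gibbs state is $\tau_i$. In case (b), let $\Gamma$ be generated by the Abelian charges of $S$ and the $E_i$. From now on, "charges" in that case means a basis of all generators of $\hat G$, and $\beta$ lists the coordinates of $K$.

Shift the states cyclically, $S\to E_0\to\dots\to E_M\to S$. This leaves $S$ in $\rho_f$. Let $m(\rho)$ be the vector of changes of the mean charges, which is affine in $\rho$. Then
$$\beta\cdot m(\rho)=\operatorname{tr}(\rho-\rho_f)\log\gamma_S-\operatorname{tr}(\rho-\tau_0)\log\tau_0-\sum_{i=1}^M\operatorname{tr}(\tau_{i-1}-\tau_i)\log\tau_i.$$
By telescoping and (B1), for $\rho\in\mathcal M$ this equals
$$D(\rho_f\|\gamma_S)-D_{\mathcal M}-\log(1-\delta)+\sum_{i=1}^MD(\tau_{i-1}\|\tau_i)=:-s.$$
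The sum is $O(1/M)$. So $s>0$ for small $\delta$ and large $M$, and $s$ does not depend on $\rho$.

*Step 2: a Gibbs bath can undergo any mean change $x$ with $\beta\cdot x>0$.* In case (a), flip a qubit with charges $tx|1\rangle\langle1|$. The mean change is $t\tanh(t\beta\cdot x/2)\,x$, which equals $x$ for a suitable $t>0$.

In case (b), take a representation $R$ that contains the trivial one and on which the Lie algebra acts injectively. The changes produced by mixtures of unitaries on tensor powers of $\gamma_R$ form a convex cone. If a generator $\xi\neq0$ lies in the dual cone, then $\gamma_R$ is completely passive for $\xi_R$. A full-rank state that is completely passive for a non-scalar $\xi_R$ is proportional to $e^{-t\xi_R}$ for some $t\ge0$ [20]. Because of the trivial summand, $K=t\xi$, and $t>0$ since $K\neq0$. The dual cone therefore lies on the ray through $K$. So the cone itself contains the open half-space $\beta\cdot x>0$.

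*Step 3: cancelling $m(\rho)$.* Fix finitely many orthonormal bases of $S$ whose projectors span all operators. Measuring in a uniformly random one of them defines a POVM $\{M_a\}$. There are unit-trace Hermitian operators $R_a$ with $\rho=\sum_a\operatorname{tr}(M_a\rho)R_a$. Apply an affine projection onto the affine hull of $\mathcal M$ to each $R_a$. The formula then still holds on $\mathcal M$, and $\beta\cdot m(R_a)=-s$.

With probability $1-q$, perform Step 1. With probability $q$, dephase $S$ in a random one of these bases, which changes the mean charges by some $m'(\rho)$. Then, controlled on the basis vector $a$, use Step 2 to produce the change
$$x_a=-\tfrac{1-q}{q}\,m(R_a)-m'(R_a).$$
This is possible for small $q$, because then $\beta\cdot x_a>0$. The total mean change vanishes on $\mathcal M$, and the output error is at most $2q$. ∎

*Proof of Theorem 3.* A macrostate protocol works in particular for $\gamma_{\mathcal M}\otimes\gamma_E$. For a microstate protocol with final state $\omega$ and mean change $x$, unitarity gives $D(\omega\|\gamma_S\otimes\gamma_E)=D_{\mathcal M}+\beta\cdot x$. Data processing and $\epsilon\to0$ give $D(\rho_f\|\gamma_S)\le D_{\mathcal M}$.

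Now assume this inequality. If $D_{\mathcal M}>0$, mix a little $\gamma_S$ into $\rho_f$ and apply Lemma 8(a). The charges of $E$ commute, so Appendix A applies to the environment with $k=n$. Lemma 6 prepares $\gamma_E$ exactly, and control qubits realize the mixture. Neither changes any total charge.

If $D_{\mathcal M}=0$, then $\rho_f=\gamma_S$. Use the same construction with $M=0$, so that $s=0$, and take $x_a=-\frac{1-q}qm(R_a)+\mathbf e$. Both errors are then $O(q)$. ∎

## Appendix C: Proof of Theorem 4

The implication 1⇒2 is immediate, and 2⇒3 is proved in Subsection 5. For 3⇒1 we may assume $\gamma_S\notin\mathcal M$. Otherwise $\rho_f=\gamma_S$, and Lemma 6 applies.

After mixing a little $\gamma_S$ into $\rho_f$, fix $\epsilon$ and take $\mathcal U$, $E$ and $\Gamma$ from Lemma 8(b). Let
$$G_0=\{g\in G:g\mathcal Mg^\dagger=\mathcal M\}.$$
By uniqueness of the minimizer, $G_0$ fixes $\gamma_{\mathcal M}$. By statement 3, it then fixes $\rho_f$.

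The construction has four steps.

1. Each unknown input can be turned into a *token*, a non-thermal state that is the same for all $\rho\in\mathcal M$.
2. A reference frame of size $W$ performs $\mathcal U$ under exact conservation. Its relative disturbance is at most $\eta/W$, with $\eta$ as small as we like.
3. From $O(W)$ tokens and one more input, one can prepare a new frame that offsets the disturbance of order $W/\eta$ uses exactly.
4. A register that alternates between using the frame and collecting tokens yields the catalyst. It spends only a fraction $O(\eta)$ of the time collecting.

### 1. Tokens

Let $\Pi$ be the Hilbert–Schmidt projection onto $\mathcal A$. It preserves the trace and is $G$-covariant, and $\mathcal M$ is one of its level sets in the state space. By Lemma 6, the channel
$$\rho\mapsto\sigma=\gamma_S+t\,\Pi(\rho-\gamma_S)$$
is free for a small $t>0$. The token $\sigma$ is the same for all $\rho\in\mathcal M$. It differs from $\gamma_S$, and its stabilizer in $G$ is $G_0$.

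Two tokens give a biased bit. Put $A=\sigma-\gamma_S-\operatorname{tr}[\gamma_S(\sigma-\gamma_S)]\mathbb 1$ and $O=\int_G(gAg^\dagger)^{\otimes2}dg$. Then $\operatorname{tr}O\gamma_S^{\otimes2}=0$. On the other hand,
$$\operatorname{tr}O\sigma^{\otimes2}=\int_G(\operatorname{tr}gAg^\dagger\sigma)^2dg>0,$$
because $\operatorname{tr}A\sigma=\|\sigma-\gamma_S\|_2^2>0$. By Lemma 6, the channel $\omega\mapsto\mathbb 1/2+t'\operatorname{tr}(O\omega)\sigma_z$ onto a neutral qubit is free for a small $t'>0$. It turns $\sigma^{\otimes2}$ into a fixed state $b\neq\mathbb 1/2$.

### 2. A frame with small relative disturbance

Write $X=SE$ and $d=\dim X$. Let $\hat G$ act on $M_d(\mathbb C)\oplus\mathbb C$ by left multiplication on the first summand. Let $\mathbb P$ be the projective space of this representation, and let the frame $F$ be its $W$-th symmetric power. Then
$$\|K_F\|\le W\|K_X\|,\qquad\log d_F=O(\log W).\tag{C1}$$

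For a smooth function $f$ on $\mathbb P$ define
$$\mathrm{Op}(f)=d_F\int f(\psi)\,|\psi\rangle\langle\psi|^{\otimes W}d\psi.$$
This map is positive, unital and equivariant. We use the standard Berezin–Toeplitz expansion [21]. For fixed smooth $f,f'$, in operator norm,
$$\mathrm{Op}(f)\mathrm{Op}(f')=\mathrm{Op}(ff')+W^{-1}\mathrm{Op}(B_1(f,f'))+O(W^{-2}).\tag{C2}$$
Here $B_1(f,f')$ is smooth, and $B_1(f,f')-B_1(f',f)=i\{f,f'\}$ for the suitably normalized Fubini–Study Poisson bracket.

**Lemma 9.** For every $\eta>0$ there is a $G_0$-invariant function $f>0$ on $\mathbb P$, polynomial in $|\psi\rangle\langle\psi|$, with the following property. Put $c=\mathrm{Op}(f)/\operatorname{tr}\mathrm{Op}(f)$. For all large $W$ there is a free $G$-covariant channel $\Lambda$ on $SF$ such that, for all $\rho\in\mathcal M$,
$$\|\operatorname{tr}_F\Lambda(\rho\otimes c)-\rho_f\|_1\le2\epsilon,\qquad-\frac\eta Wc\le\operatorname{tr}_S\Lambda(\rho\otimes c)-c\le\frac\eta Wc.\tag{C3}$$

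*Proof.* We identify $G$ with its image in $U(d)$ and write $\tau=\rho\otimes\gamma_E$. All estimates are uniform in $\rho\in\mathcal M$.

*Step 1: the disturbance to first order.* Let $v:\mathbb P\to U(d)$ be smooth, with $v(g\psi)=gv(\psi)g^\dagger$ for $g\in G$. Apply $\mathrm{Op}$ entrywise. For large $W$,
$$V=\mathrm{Op}(v)\big(\mathrm{Op}(v)^\dagger\mathrm{Op}(v)\big)^{-1/2}$$
is a $G$-invariant unitary on $XF$. By (C2), $V=\mathrm{Op}(v)+W^{-1}\mathrm{Op}(v_1)+O(W^{-2})$ for a smooth $v_1$. Consequently
$$\operatorname{tr}_FV(\tau\otimes c)V^\dagger\ \longrightarrow\ \frac{\int f\,v\tau v^\dagger\,d\psi}{\int f\,d\psi}.\tag{C4}$$

Let $\pi$ be the contraction of two-forms defined by $\pi(df\wedge df')=\{f,f'\}$. Using $V^\dagger V=\mathbb 1$ and then (C2),
$$\begin{aligned}\operatorname{tr}_XV(\tau\otimes\mathrm{Op}f)V^\dagger-\mathrm{Op}f&=\sum_{jkl}\tau_{jk}\,[V_{lj}\mathrm{Op}f,\,(V_{lk})^\dagger]\\&=-W^{-1}\mathrm{Op}\big(\pi\,d(f\alpha)\big)+O(W^{-2}),\end{aligned}\tag{C5}$$
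where $\alpha=i\operatorname{tr}(\tau v^\dagger dv)$ is a real one-form. The last step uses
$$\sum_{jkl}\tau_{jk}\,d(v_{lj}f)\wedge d\bar v_{lk}=-d\big(f\operatorname{tr}\tau v^\dagger dv\big).$$
For a finite mixture of functions $v$, one averages (C4) and $\alpha$. Our task is thus to arrange
$$|\pi\,d(f\alpha)|<\eta f/2\quad\text{everywhere on }\mathbb P.\tag{C6}$$

*Step 2: the orientation of the frame.* Use the chart $\psi=(Z,\sqrt{1-\|Z\|_2^2})$ with $\|Z\|_2<1$. In this chart the Fubini–Study form is a multiple of the flat form $\operatorname{Im}\operatorname{tr}Z_1^\dagger Z_2$. For invertible $Z$ write $Z=u|Z|$. The fibres of $Z\mapsto u$ are open subsets of the subspaces $u\cdot\mathrm{Herm}(d)$, which are Lagrangian. So functions of $u$ Poisson-commute.

For $u$ in a tubular neighbourhood of $G$, write uniquely $u=ge^y$, with $g\in G$ and $y$ small and orthogonal to the Lie algebra of $G$. This defines a smooth equivariant map $g:\mathcal O\to G$ on a $G$-invariant open set $\mathcal O\subset\mathbb P$. Since $g$ is a function of $u$, the contraction $\pi$ vanishes on all two-forms pulled back from $G$.

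Choose $G$-invariant smooth functions $\chi,\chi_1:\mathbb P\to[0,1]$ with compact support in $\mathcal O$. We require that $\chi_1=1$ on the support of $\chi$, and that $\{\chi=1\}$ fills all but a small fraction of the volume of $\mathcal O$.

*Step 3: the choice of $v$.* Draw a unitary $\sum_je^{i\phi_j}P_j$ from the mixture $\mathcal U$, with $\phi_j\in[0,2\pi)$. Draw $n_j\in\{0,1\}$ with mean $\phi_j/2\pi$, and put $A=\sum_j(\phi_j-2\pi n_j)P_j$. Then $e^{iA}$ is distributed according to $\mathcal U$, and $\mathbb EA=0$.

Independently draw $r$ from a smooth density $p$ supported in $[1/3,2/3]$. Let $\Theta$ be a smooth step, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For $0<\zeta<1/3$ define
$$v=g\,e^{itA}g^\dagger,\qquad t=\Theta\big((\chi-r)/\zeta\big),$$
and set $v=\mathbb 1$ outside $\mathcal O$. With $\xi=g^\dagger dg$,
$$v^\dagger dv=g\big(e^{-itA}\xi e^{itA}-\xi+iA\,dt\big)g^\dagger.$$
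The last term averages to zero. The averaged form is therefore
$$\alpha=\int p(\chi-y)\,\mu_{\Theta(y/\zeta)}\,dy,\qquad\mu_t=i\,\mathbb E\operatorname{tr}\big[g^\dagger\tau g\,(e^{-itA}\xi e^{itA}-\xi)\big].$$
Put $\mu=\mu_1$ and $\theta=\int_{-\infty}^\chi p$. Since $\mu_0=0$,
$$\alpha-\theta\mu=\int_0^\zeta p(\chi-y)\,(\mu_{\Theta(y/\zeta)}-\mu)\,dy,$$
which tends to zero in $C^1$ as $\zeta\to0$. For fixed $\zeta$, a Riemann sum in $r$ turns the mixture into a finite one, with arbitrarily small $C^1$ error. Condition (C6) is open in $C^1$. So it suffices to verify it for $\alpha=\theta\mu$.

The form $\mu$ is pulled back from $G$, so $\pi\,d\mu=0$. Its components are the mean charge changes caused by $\mathcal U$ on $g^\dagger\rho g\otimes\gamma_E$. By Lemma 8(b), it vanishes wherever $g\in G_0$.

*Step 4: the choice of $f$.* Let $\varphi\ge0$ be a non-zero smooth function on $G$ that is left $G_0$-invariant and supported close to $G_0$. Put
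$$f=f_0+\delta f_1,\qquad f_0=\varphi(g)\chi_1,\qquad f_1=\frac1{\theta+\theta_0},$$
with constants $\delta,\theta_0>0$.

We have $f_0\theta=\varphi\theta$, and $\varphi\mu$ is pulled back from $G$. Hence $\pi\,d(f_0\theta\mu)=f_0\,\pi(d\theta\wedge\mu)$. Its modulus is at most $\eta f_0/4$ if the support of $\varphi$ is close enough to $G_0$.

Next, $\pi\,d(f_1\theta\mu)=\theta_0f_1^2\,\pi(d\theta\wedge\mu)$. A smooth non-negative function on a compact manifold satisfies $|d\theta|\le C\sqrt\theta$, by Taylor's theorem. Since $\theta_0\sqrt\theta/(\theta+\theta_0)\le\sqrt{\theta_0}/2$, this term has modulus at most $\eta f_1/4$ for small $\theta_0$. So (C6) holds for every $\delta>0$.

Where $\chi=1$, we have $\mathbb E\,v\tau v^\dagger=g\,\mathcal U(g^\dagger\rho g\otimes\gamma_E)g^\dagger$. For $g\in G_0$, its $S$-marginal is within $\epsilon$ of $g\rho_fg^\dagger=\rho_f$. By invariance of the volume, the fraction of the weight of $f_0$ outside $\{\chi=1\}$ is at most the small fraction chosen in Step 2, whatever $\varphi$ is. Take that fraction, the support of $\varphi$ and finally $\delta$ small enough. Then the $S$-marginal of the averaged limit (C4) is within $3\epsilon/2$ of $\rho_f$.

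Polynomials are dense in $C^1(\mathbb P)$ and can be averaged over $G_0$. So we may replace $f$ by a nearby invariant polynomial. Since $\mathrm{Op}$ is positive and $\mathrm{Op}f\ge\min f>0$, equations (C4)–(C6) give (C3) with strict inequalities for large $W$, for the channel $\mathbb E\operatorname{tr}_EV(\cdot\otimes\gamma_E)V^\dagger$. By Lemma 5, a sufficiently close free covariant channel $\Lambda$ satisfies (C3) as well. ∎

### 3. Preparing a frame that offsets the disturbance

Define the trace-annihilating map $\Delta(Y)=\operatorname{tr}_S\Lambda(Y\otimes c)-\operatorname{tr}(Y)c$. Let $\Pi_{\mathcal M}$ be the orthogonal projection onto the linear span of $\mathcal M$. Write it as $\Pi_{\mathcal M}Y=\sum_j\operatorname{tr}(B_jY)\rho_j$, with $\rho_j\in\mathcal M$ and $B_j$ Hermitian, and put $C_0=\sum_j\|B_j\|$. Define
$$N=\Big\lfloor\frac W{2C_0\eta}\Big\rfloor,\qquad J(Y)=\operatorname{tr}(Y)c-(N-1)\Delta(\Pi_{\mathcal M}Y).\tag{C7}$$
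We have $\mathrm{Ch}(\Delta\circ\Pi_{\mathcal M})=\sum_jB_j^T\otimes\Delta(\rho_j)$. So (C3) gives
$$\tfrac12\,\mathbb 1\otimes c\le\mathrm{Ch}(J)\le\tfrac32\,\mathbb 1\otimes c.\tag{C8}$$
Thus $J$ is a $G_0$-covariant channel from $S$ to $F$.

**Lemma 10.** There is a constant $C_1$, independent of $\eta$, such that for all large $W$ we have $J=\Psi(\cdot\otimes\sigma^{\otimes(L-1)})$ exactly, with $\Psi$ free and $L\le C_1W$.

*Proof.* The group $G$ acts on maps by $g\cdot J=gJ(g^\dagger\cdot g)g^\dagger$. This action preserves the norm $\|J\|:=\|\mathrm{Ch}(J)\|$.

We first use $\ell$ tokens to fix an orientation. Tomography gives a finite POVM $\{M_x\}$ on $S^{\otimes\ell}$ and elements $g_x\in G$ such that $g_x\sigma g_x^\dagger$ estimates any state in the orbit of $\sigma$. The error vanishes in probability as $\ell\to\infty$. For any channel $J':S\to F$, the channel
$$\Phi(\omega\otimes Y)=\sum_x\int_G\operatorname{tr}(hM_xh^\dagger\omega)\,\big((hg_x)\cdot J'\big)(Y)\,dh$$
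is $G$-covariant. On $\omega=\sigma^{\otimes\ell}$ it acts as
$$\mathcal N_\ell J'=\int\nu_\ell(dg)\,g\cdot J',$$
where $\nu_\ell$ is the law of $hg_x$. This law is left $G_0$-invariant and concentrates near $G_0$. It therefore converges weakly to the Haar measure of $G_0$.

Next we invert $\mathcal N_\ell$, uniformly in $W$. Let $\mathcal D$ be the channel that outputs $\mathbb 1/d_F$. The polynomial $f$ and the map $\Pi_{\mathcal M}$ lie in fixed finite-dimensional representations of $G$, and $\mathrm{Op}$ and $\Lambda$ are covariant. So $J-\mathcal D$ involves only a finite set of irreducible representations, which does not depend on $W$.

Let $\kappa$ be the combination of characters for which $\int\kappa(h)\,h\,dh$ projects onto these isotypic components. On these components, $\mathcal N_\ell$ acts as integration against $\nu_\ell*\kappa$. These functions converge in $L^1(G)$ and do not depend on $W$. Hence $\mathcal N_\ell$ maps the $G_0$-invariant trace-annihilating maps in these components to themselves, and on them
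$$\|\mathcal N_\ell-\mathrm{id}\|\le\delta_\ell\to0\quad\text{uniformly in }W.$$

Put $J'=\mathcal D+\mathcal N_\ell^{-1}(J-\mathcal D)$, so that $\mathcal N_\ell J'=J$. The eigenvalues of $d_Fc$ lie between $\min f/\max f$ and $\max f/\min f$. By (C8), $\|J'-J\|=O(\delta_\ell/d_F)$. So for some $\ell$ and $\lambda_0>0$, both independent of $W$, the map $J'$ is a channel with $\mathrm{Ch}(J')\ge\lambda_0/d_F$. The same bound then holds for $\mathrm{Ch}(\Phi)$.

By Lemma 7 and (C1), $\Phi$ is realized exactly with $C_bW\|K_X\|+O(\log W)$ copies of $b$. Each copy costs two tokens. So $C_1=2C_b\|K_X\|+1$ suffices for large $W$. ∎

### 4. The catalyst

The catalyst consists of the frame $F$, a stock of $L-1$ copies of $S$, and a neutral register. The register has $N$ active labels $a_1,\dots,a_N$ and $L$ collecting labels $r_1,\dots,r_L$. The state of the catalyst is
$$c_C=\frac1{N+L}\Big[\sum_{s=1}^N|a_s\rangle\langle a_s|\otimes c\otimes\gamma_S^{\otimes(L-1)}+\sum_{t=1}^L|r_t\rangle\langle r_t|\otimes c\otimes\sigma^{\otimes(t-1)}\otimes\gamma_S^{\otimes(L-t)}\Big].$$

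Controlled on the register, apply the following free channels.

- On $a_s$ with $s\ge2$, apply $\Lambda$ to $SF$.
- On $a_1$, do nothing.
- On $r_t$ with $t<L$, turn the input into a token and swap it into slot $t$ of the stock.
- On $r_L$, apply Lemma 10 to the input and the stock, and swap the result into $F$. Then thermalize the stock by Lemma 6.

Next permute the labels by the cycle $a_1\to r_1\to\dots\to r_L\to a_1$. Finally apply a uniformly random permutation to the active labels. The whole procedure conserves all charges exactly, and its result does not depend on the compatible $\rho_E$.

Let $\rho\in\mathcal M$. Each term of $c_C$ with label $r_t$ is reproduced exactly from its predecessor in the cycle. The active labels receive a thermal stock, uncorrelated with the frame. By (C7), their frame states sum to
$$(N-1)\big(c+\Delta(\rho)\big)+J(\rho)=Nc.$$
After the random permutation, each active label therefore carries $c$. Hence $\omega_C=c_C$ exactly.

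The channel $\Lambda$ is applied with probability $(N-1)/(N+L)$. So, as $W\to\infty$,
$$\|\omega_S-\rho_f\|_1\le2\epsilon+\frac{2(L+1)}N\le2\epsilon+4C_0C_1\eta+o(1).$$
Neither $C_0$ nor $C_1$ depends on $\eta$. Choosing first $\eta$ small and then $W$ large makes the error at most $3\epsilon$. This proves 3⇒1.

### 5. Necessity

Let $\omega$ be the final state of a catalytic microstate protocol with input $\gamma_{\mathcal M}$. Its unitary commutes with $\gamma_S\otimes\gamma_E\otimes\gamma_C$. Superadditivity of the relative entropy gives
$$D_{\mathcal M}+D(c_C\|\gamma_C)=D(\omega\|\gamma_S\otimes\gamma_E\otimes\gamma_C)\ge D(\omega_S\|\gamma_S)+D(c_C\|\gamma_C).$$
Letting $\epsilon\to0$ yields the inequality in statement 3.

The symmetry condition follows from the next lemma, applied to $X=SE$ and $\tau=\gamma_{\mathcal M}\otimes\gamma_E$. Here $\Gamma$ is chosen to contain the Abelian charges of $SEC$. Every element of $G_S$ lifts to an element of $G$, and this lift fixes $\gamma_E$. The lemma is due to Lai and Zhang [6, Theorem 1]. For completeness we give a short proof, which rests on the same overlap identity and analyticity argument as theirs.

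**Lemma 11.** Let $U$ be a $\hat G$-invariant unitary on $XC$ with $\operatorname{tr}_XU(\tau\otimes c)U^\dagger=c$. If $h\in\hat G$ fixes $\tau$, then it fixes the output $\operatorname{tr}_CU(\tau\otimes c)U^\dagger$.

*Proof.* Let $\psi\in XX^*$ be the canonical purification of $\tau$, so that $h\psi=\psi$. Define isometries $V_gx=U(g\psi\otimes x)$ and write $V=V_1=V_h$. By linearity, we may assume that $c$ is an extreme fixed state of the channel $\operatorname{tr}_{XX^*}V\cdot V^\dagger$. Then $c$ is the only fixed state supported within its support projector $P$. The same is true of $hch^\dagger$.

Put $P_g=gPg^\dagger$ and $Y_g=P_gP$. From $V_gP_g=P_gV_gP_g$ and $V_g^\dagger V=\langle g\psi|\psi\rangle\mathbb 1$ we get
$$P_gV_g^\dagger Y_gVP=\langle g\psi|\psi\rangle Y_g.$$
The function $g\mapsto Y_g$ is real analytic on the connected group $\hat G$, and $Y_1\ne0$. So it is non-zero on a dense set. Normalizing and passing to a limit as $g\to h$ gives an operator $Y=P_hYP$ with $\|Y\|=1$ and $P_hV^\dagger YVP=Y$.

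If $\|Yx\|=\|x\|$, this equation forces $\|YVx\|=\|x\|$ and $YVx=VYx$. Such vectors $x$ therefore form a non-zero subspace of the range of $P$ that is invariant under the channel. This subspace supports a fixed state, so it is the whole range of $P$.

Hence $YcY^\dagger$ is a fixed state supported in $P_h$, and it gives the same output as $c$. By uniqueness it equals $hch^\dagger$, whose output is that of $c$ conjugated by $h$. ∎

This completes the proof of Theorem 4.
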